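\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Fractional Schr\"odinger operators of low order]
{Sharp $L^p$ spectral cluster bounds for fractional Schr\"odinger operators of low order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper establishes $L^p$ bounds for spectral clusters and quasimodes of $(-\Delta_g)^{\alpha/2}+V$ on closed $n$-manifolds, for every $0<\alpha<2$ and every real $V\in L^q$ with $q\ge n/\alpha$. For unbounded potentials, earlier results required $\alpha\ge\frac{2n}{n+1}$. Below this value the exponents depend on $q$. We construct real potentials showing that our exponents are optimal on every manifold, except possibly for large $p$ when $n<q<2n$. In particular, we determine the pairs $(\alpha,q)$ for which Sogge's bounds persist. We also deduce Strichartz estimates for fractional wave equations of every order $0<\alpha<2$ with unbounded potentials.
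\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sogge's spectral cluster bounds \cite{S88} were extended to Schr\"odinger operators with critically singular potentials by Blair, Sire and Sogge \cite{BSS}; see also \cite{BHSS}. Huang, Sire and Zhang \cite{HSZ} then treated
\[H_V=(-\Delta_g)^{\alpha/2}+V\]
for $\frac{2n}{n+1}<\alpha<2$. Our purpose is to cover the whole range $0<\alpha<2$. Here $(M,g)$ is a smooth closed connected manifold of dimension $n\ge2$, the fractional power is the spectral one, and $V$ is always real.

Let $\chi^V_\la$ be the spectral projection of $H_V$ for $[\la^\alpha,(\la+1)^\alpha]$, and put
\[\tau(p)=\tfrac12-\tfrac1p,\qquad \sigma(p)=\max\big(n\tau(p)-\tfrac12,\ \tfrac{n-1}2\tau(p)\big),\qquad p_c=\tfrac{2(n+1)}{n-1}.\]

\begin{definition}
The Kato class $\mathcal K_\alpha(M)$ consists of those $V$ for which
\[\lim_{r\downarrow0}\ \sup_{x\in M}\int_{d_g(x,y)<r}d_g(x,y)^{\alpha-n}|V(y)|\,dy=0.\]
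\end{definition}

It contains $L^q(M)$ for every $q>n/\alpha$. The quasimode estimates of \cite{HSZ} yield the following result.

\begin{theorem}[\cite{HSZ}]\label{old}
If $\frac{2n}{n+1}<\alpha<2$ and $V\in L^{n/\alpha}(M)\cap\mathcal K_\alpha(M)$, then
\begin{equation}\label{sogge}
\|\chi_\la^V\|_{L^2(M)\to L^p(M)}\le C_V\la^{\sigma(p)},\qquad 2\le p\le\infty,\quad\la\ge1.
\end{equation}
\end{theorem}

Cuenin \cite{C24} reached the endpoint $\alpha=\frac{2n}{n+1}$, without the Kato condition, for $p\le\frac{2n}{n-\alpha}$. Stefanescu's recent resolvent bounds for pseudodifferential operators \cite{St} also require order at least $\frac{2n}{n+1}$. For smaller $\alpha$, the results we know concern bounded potentials and $\alpha\ge1$; see \cite[Remark 1]{HSZ} and \cite{HSWZ}.

The restriction reflects a real phenomenon. When $\alpha<\frac{2n}{n+1}$, an $L^q$ potential may trap a wave of frequency $\la$ in a short tube. It may also focus part of that wave at one or many points. To bound these effects we use the dyadic decomposition of the resolvent from Bourgain--Shao--Sogge--Yao \cite{BSSY} and Shao--Yao \cite{SY}, cut at the scale where the potential stops being a perturbation. This handles $p\le p_c$. That step is close to the perturbation arguments of Frank \cite{F} and Cuenin \cite{C24}, and to the use of short scales for rough metrics in \cite{KST}. The main work is for $p>p_c$, where we control the concentration of the wave at all smaller scales by a family of mixed norms.

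Our results involve the following exponents. For $\alpha<\frac{2n}{n+1}$ and $\frac n\alpha\le q\le\infty$ we have $q>\frac{n+1}2$, and we set
\[\theta=2-\frac{n+1}q>0,\qquad \kappa=\frac{\alpha-n/q}{\theta}\ge0,\]
\[\nu_1=(n+1)\tau(p),\quad \nu_2=2-\max\Big(\frac1p,\frac1q\Big),\quad \nu_3=1+\frac{n-1}{2(q-n)},\quad \nu_4=1+\frac{n-1}q,\]
with the convention that $\nu_3=\infty$ if $q\le n$. Let $\nu=\min_j\nu_j$ and
\[\gamma=\begin{cases}\sigma(p),&\alpha\ge\frac{2n}{n+1},\\[1mm] \max\big(\sigma(p),\ n\tau(p)-\kappa\nu\big),&\alpha<\frac{2n}{n+1}.\end{cases}\]
We call $(p,q)$ \emph{exceptional} if $\alpha<\frac{2n}{n+1}$, $\frac n\alpha<q<\infty$, $\gamma=n\tau(p)-\kappa\nu$, and at least two of the $\nu_j$ equal $\nu$. This forces $p>p_c$, and for $q\ne n,2n$ it happens for only finitely many $p$. Put $\Gamma(\la)=\la^\gamma\log(2+\la)$ for exceptional pairs, and $\Gamma(\la)=\la^\gamma$ otherwise.

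\begin{theorem}\label{main}
Let $0<\alpha<2$, $\frac n\alpha\le q\le\infty$, $2\le p\le\infty$ and $V\in L^q(M)$. If $(p,q)=(\infty,\frac n\alpha)$, assume also that $V\in\mathcal K_\alpha(M)$. Then for $\la\ge1$
\begin{equation}\label{cluster}
\|\chi_\la^V\|_{L^2(M)\to L^p(M)}\le C_V\Gamma(\la).
\end{equation}
If moreover $n\tau(p)\le\alpha$, with strict inequality when $p=\infty$, then
\begin{equation}\label{quasi}
\|u\|_{L^p(M)}\le C_V\la^{1-\alpha}\Gamma(\la)\,\|(H_V-(\la+i)^\alpha)u\|_{L^2(M)},\qquad u\in{\rm Dom}(H_V).
\end{equation}
\end{theorem}

This contains Theorem \ref{old}, and shows that the Kato condition can be dropped there for all finite $p$. The losses for $\alpha<\frac{2n}{n+1}$ do occur.

\begin{theorem}\label{sharp}
Let $0<\alpha<\frac{2n}{n+1}$, $\frac n\alpha\le q\le\infty$, $2\le p\le\infty$ and $\nu_*=\min(\nu_1,\nu_2,\nu_3)$. On every $(M,g)$ there is a real $V\in L^q(M)\cap\mathcal K_\alpha(M)$, smooth away from one point, such that
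\[\limsup_{\la\to\infty}\frac{\log\|\chi^V_\la\|_{L^2(M)\to L^p(M)}}{\log\la}\ge\max\big(\sigma(p),\ n\tau(p)-\kappa\nu_*\big).\]
\end{theorem}

We have $\nu_4\ge\nu_2$ for $q\le n$, and $\nu_4\ge\nu_3$ for $q\ge2n$. Hence $\gamma$ is optimal for all $p$ if $q\notin(n,2n)$. It is optimal for all $q$ if $\nu_1\le\nu_4$, which includes $p\le p_c$.

Note also that $\kappa\ge\frac12$ exactly when $\alpha\ge1+\frac{n-1}{2q}$. In that case $\Gamma(\la)=\la^{\sigma(p)}$ for all $p$, while for $\kappa<\frac12$ Theorem \ref{sharp} gives a loss at $p_c$. We obtain the following.

\begin{corollary}\label{cor}
Let $0<\alpha<2$ and $q\ge n/\alpha$. The bounds \eqref{sogge} hold for every $V\in L^q(M)\cap\mathcal K_\alpha(M)$ if and only if
\[\alpha\ge\min\Big(\frac{2n}{n+1},\ 1+\frac{n-1}{2q}\Big).\]
For $V\in L^{n/\alpha}(M)\cap\mathcal K_\alpha(M)$, the best exponent is $\sigma(p)$ if $\alpha\ge\frac{2n}{n+1}$, and it is the Sobolev exponent $n\tau(p)$ if $\alpha<\frac{2n}{n+1}$.
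\end{corollary}

For example, take $\alpha=1$. Then \eqref{sogge} at $p=p_c$ fails in every class $L^q$ with $q<\infty$. Nevertheless it holds at $p=\infty$ whenever $q>2n$, because then $\kappa\nu=\kappa\nu_3=\frac12$.

\begin{remark}{\rm
The examples for $\nu_1$ and $\nu_3$ have the scalings of the embedded eigenvalues of Ionescu--Jerison \cite{IJ} and von Neumann--Wigner \cite{vNW}, respectively. See also Frank--Simon \cite{FSi}, and Cuenin \cite{C20} for nonlocal operators on $\mathbb R^n$. As in these works, we choose the wave first and solve for the potential. The exponent $\nu_2$ comes from adding weak lenses inside the trapping tube.

We have no example for $\nu_4$. The best exponent therefore remains undetermined when $\nu_4<\nu_*$ and $\gamma>\sigma(p)$. We also do not claim that the logarithms are needed, or that individual eigenfunctions attain the bounds.}
\end{remark}

Section 2 collects kernel bounds, an elliptic estimate and a reproducing formula. The operators in that formula are estimated in Section 3. Theorem \ref{main} is proved in Sections 4 and 5, and Theorem \ref{sharp} in Section 6. Section 7 contains the Strichartz estimates.

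Constants in $\ls$, $\gs$ and $\approx$ may depend on $(M,g)$, $V$ and the exponents, but not on $\la$. Unless stated otherwise, $\la$ is large.

\section{Preliminary results}

\subsection{Rescaling and kernel estimates}
From now on, distances, kernels and the norms $\|\cdot\|_p$ refer to the metric $\la^2g$. We write
\[d=\la d_g,\qquad P=\la^{-1}\sqrt{-\Delta_g},\qquad W=\la^{-\alpha}V.\]
Then $\la^{-\alpha}H_V=P^\alpha+W$, and
\begin{equation}\label{scale}
\|T\|_{L^2(M)\to L^p(M)}=\la^{n\tau(p)}\|T\|_{2\to p},\qquad \|W\|_q=\la^{n/q-\alpha}\|V\|_{L^q(M)}.
\end{equation}
We state the known results that we need in these units. Multipliers are extended to $\mathbb R$ as even functions.

First, for every $N$ (see \cite[Section 4]{HSWZ}),
\begin{equation}\label{pdo}
|m(P)(x,y)|\le C_N\begin{cases}(1+d)^{-N},&m\in C_0^\infty(\mathbb R),\\ d^{\alpha-n}(1+d)^{-N},&m\text{ a smooth symbol of order }-\alpha,\end{cases}
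\end{equation}
where $d=d(x,y)$. This is uniform for $m$ in bounded sets and $\la$ bounded away from $0$. It implies Bernstein's inequality: $\|h\|_p\ls\|h\|_s$ if $s\le p$ and the $P$-spectrum of $h$ lies in a fixed bounded set.

Second, the theorems of Sogge \cite{S88} and Frank--Schimmer \cite{FSc} say that
\begin{gather}
\|\one_{[j,j+1)}(\la P)\|_{2\to p_c}\ls\la^{-1/2},\qquad 0\le j\le4\la,\label{S}\\
\|(P^2-(1+i/\la)^2)^{-1}\|_{p_c'\to p_c}\ls1.\label{FS}
\end{gather}
Third, the pointwise Weyl law \cite{H} says that, with $c_n>0$,
\begin{equation}\label{weyl}
\one_{[0,\xi]}(P)(x,x)=c_n\xi^n+O(\la^{-1}),\qquad0\le\xi\le4.
\end{equation}
Finally, there is $\delta_0\in(0,1)$ such that for $m\in C_0^\infty((0,\infty))$ and $|t|\le\delta_0\la$,
\begin{equation}\label{wave}
|m(P)e^{-itP}(x,y)|\le C_N(1+|t|)^{-\frac{n-1}2}\big(1+\big||t|-d\big|\big)^{-N}.
\end{equation}
Indeed, by the Hadamard parametrix \cite[Theorem 3.1.5]{hang}, this kernel equals
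\[\int_0^\infty\!\int_{S^{n-1}}e^{i\xi(d\omega_1-t)}a(t,x,y,\xi)\,d\omega\,d\xi+O(\la^{-N}),\]
where $a$ vanishes for $\xi\notin\operatorname{supp}m$ and has bounded $\xi$-derivatives. Stationary phase in $\omega$ and integration by parts in $\xi$ give \eqref{wave}.

Fix a real $\beta\in C_0^\infty((\frac12,2))$ equal to $1$ near $1$, and define
\[E=\frac{1-\beta(P)}{P^\alpha-1},\qquad B=\beta(P)\frac{P-1}{P^\alpha-1}.\]
Near $\xi=0$ the multiplier of $E$ is $-1+\xi^\alpha/(\xi^\alpha-1)$. It is thus a smooth symbol of order $-\alpha$ plus a sum $\sum_{j\ge0}2^{-j\alpha}m_j(2^j\xi)$, with $m_j$ bounded in $C_0^\infty([\frac12,2])$. The terms with $2^j\gg\la$ vanish on the spectrum. Applying \eqref{pdo} to the others, with $2^{-j}\la$ in place of $\la$, and summing, we get
\begin{equation}\label{Eker}
|E(x,y)|\ls d^{\alpha-n}(1+d)^{-2\alpha}.
\end{equation}
The inequalities of Young and Hardy--Littlewood--Sobolev now give
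\begin{equation}\label{Emap}
\|E\|_{s\to p}\ls1\quad\text{if }\ 0\le\tfrac1s-\tfrac1p<\tfrac\alpha n,\ \text{ or if }\ \tfrac1s-\tfrac1p=\tfrac\alpha n\text{ and }1<s<p<\infty.
\end{equation}

\subsection{Self-adjointness and an elliptic estimate}
Let $V\in L^{n/\alpha}(M)$ and $p_0=\frac{2n}{n-\alpha}$. For any $\eta>0$, truncating $V$ gives
\begin{equation}\label{split}
W=W_1+W_2,\qquad\|W_1\|_{n/\alpha}\le\eta,\qquad\|W_2\|_\infty\le C_\eta\la^{-\alpha}.
\end{equation}
Since $H^{\alpha/2}(M)\subset L^{p_0}(M)$, the potential is infinitesimally form bounded. The form sum $H_V$ is therefore self-adjoint and semibounded, with discrete spectrum. Its domain consists of the $u\in H^{\alpha/2}$ with $(-\Delta_g)^{\alpha/2}u+Vu\in L^2$. For such $u$ we always write
\[f=(P^\alpha+W-1)u,\qquad v=\beta(P)u.\]
Then $Wu\in L^{p_0'}$, and
\begin{equation}\label{ids}
(I+EW)u=v+Ef,\qquad(P-1)v=B(f-Wu).
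\end{equation}
The next lemma adapts the argument of Brezis--Kato \cite{BK}.

\begin{lemma}\label{ell}
Let $V\in L^{n/\alpha}(M)$ and $2\le p\le\infty$. If $p=\infty$, let also $V\in\mathcal K_\alpha(M)$. Then
\[\|u\|_p\ls\|v\|_p+\|f\|_2+\|Ef\|_p,\qquad u\in{\rm Dom}(H_V).\]
Moreover, all eigenfunctions of $H_V$ belong to $L^p(M)$.
\end{lemma}

\begin{proof}
For $p_0\le p<\infty$, \eqref{Emap} and \eqref{split} show that $\|EW\|_{p\to p}\to0$ as $\la\to\infty$. For $p=\infty$ this norm is at most
\[C\sup_x\int_M d_g(x,y)^{\alpha-n}(1+\la d_g(x,y))^{-2\alpha}|V(y)|\,d{\rm vol}_g(y),\]
which tends to $0$ by the Kato condition. So for $p\ge p_0$ the Neumann series for $(I+EW)^{-1}$ converges on both $L^{p_0}$ and $L^p$. As $u\in L^{p_0}$, \eqref{ids} gives $\|u\|_p\le2\|v+Ef\|_p$.

For $2\le p\le p_0$ we use \eqref{ids}, the case $p=p_0$ and Bernstein's inequality, which give
\[\|EWu\|_p\ls\|Wu\|_{p_0'}\ls\|u\|_{p_0}\ls\|v\|_p+\|f\|_2.\]

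Finally, fix one large $\la$. If $u$ is an eigenfunction, then $f$ is a multiple of $u$. By \eqref{Emap}, finitely many applications of the estimate show that $u\in L^p$.
\end{proof}

\subsection{A reproducing formula}
Fix a real $\psi\in C_0^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$, and a real even $\rho\in C_0^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. For $1\le R\le\delta_0\la$ let
\[T_R=i\psi(P)\int_0^\infty\rho(t/R)e^{it(1-P)}dt,\qquad S_R=-\frac{\psi(P)}R\int_0^\infty\rho'(t/R)e^{it(1-P)}dt.\]
An integration by parts gives
\begin{equation}\label{repro}
\psi(P)=S_R+T_R(P-1).
\end{equation}
Let $R_1$ be the largest power of $2$ not exceeding $\delta_0\la$. Outside Section 6, all scales $R,\tilde R,R_0$ are powers of $2$ in $[1,R_1]$. Put $G_1=T_1$ and $G_R=T_R-T_{R/2}$ for $R\ge2$. By \eqref{wave},
\begin{equation}\label{Gker}
|G_R(x,y)|\ls R^{-\frac{n-1}2},\qquad\text{and}\qquad|G_R(x,y)|\le C_Nd^{-N}\ \text{ if }d\ge2R.
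\end{equation}

\section{Mixed norms of the operators}

For each $R$, take the Voronoi partition $\mathcal Q_R$ of a maximal $R$-separated subset of $M$. Its cells have diameter at most $2R$ and contain balls of radius $R/2$. Define
\[\|h\|_{k,t;R}=\big\|\big(\|h\|_{L^t(Q)}\big)_{Q\in\mathcal Q_R}\big\|_{\ell^k},\qquad\|h\|_{\M^t}=\sup_RR^{-1/t}\|h\|_{\infty,t;R},\]
and $\|h\|_Y=\|h\|_{p_c}+\|h\|_{\M^2}$.

By Schur's test, an operator $T$ satisfying
\begin{equation}\label{schur}
\|\one_QT\one_{Q'}\|_{s\to t}\le A\big(1+d(Q,Q')/R\big)^{-n-\alpha},\qquad Q,Q'\in\mathcal Q_R,
\end{equation}
obeys $\|Th\|_{k,t;R}\ls A\|h\|_{k,s;R}$ for all $1\le k\le\infty$. In view of \eqref{Gker}, any bound $\|G_R\|_{s\to t}\ls R^c$ passes in this way to the mixed norms at every scale $\tilde R\ge R$. We call this \emph{localization}.

\begin{proposition}\label{free}
Let $A_R$ be $G_R$ or $RS_R$. Then
\begin{equation}\label{G1}
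\|A_R\|_{s\to p}\ls R^{1-\frac{n+1}2(\frac1s-\frac1p)},\qquad p_c'\le s\le2\le p\le p_c,
\end{equation}
and for $p=p_c$ the target norm may be replaced by $\|\cdot\|_Y$. For $p\ge p_c$ and $s\ge p'$,
\begin{equation}\label{G2}
\|G_Rh\|_p\ls R^{\max\left(\frac{n+1}2-\frac ns,\ 1-\frac{n+1}2(\frac1s-\frac1p)\right)}\|h\|_{p,s;R}.
\end{equation}
For $r\ge2$,
\begin{equation}\label{G3}
\|G_Rh\|_{\M^r}\ls R^{1-(n+1)\tau(r)}\sup_{\tilde R\ge R}\tilde R^{-1/r}\|h\|_{\infty,r';\tilde R}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi_j$ be the spectral projection of $P$ for $[\frac j\la,\frac{j+1}\la)\cap[\frac14,4]$. We claim that $\|\Pi_j\|_{2\to Y}\ls\la^{-1/2}$. The $L^{p_c}$ part is \eqref{S}. The $\M^2$ part is the familiar non-concentration bound on balls, whose proof we recall.

Take $0\le m\in C_0^\infty((0,\infty))$ equal to $1$ on $[\frac14,4]$, and a Schwartz function $\varphi\ge\one_{[0,1]}$ with $\operatorname{supp}\hat\varphi\subset(-\delta_0,\delta_0)$. For $Q\in\mathcal Q_{\tilde R}$ and $|t|\le\delta_0\la$,
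\[\|\one_Qm(P)e^{itP}\one_Q\|_{2\to2}\ls(1+|t|/\tilde R)^{-2}.\]
This is trivial for $|t|\le4\tilde R$, and follows from \eqref{wave} otherwise. Since
\[0\le\Pi_j\le m(P)\varphi(\la P-j)=\frac1{2\pi\la}\int\hat\varphi(t/\la)e^{-itj/\la}m(P)e^{itP}dt,\]
we get $\|\one_Q\Pi_j\|_{2\to2}^2\ls\tilde R/\la$. This proves the claim.

Suppose $|m_1(\xi)|\le(1+R|\xi-1|)^{-1}\one_{[1/4,4]}(\xi)$. By the claim and Cauchy--Schwarz,
\[\|m_1(P)h\|_Y\ls\la^{-1/2}\sum_j\big(1+R|\tfrac j\la-1|\big)^{-1}\|\Pi_jh\|_2\ls R^{-1/2}\|h\|_2.\]
Hence $\|m_1(P)\|_{2\to p}\ls R^{-(n+1)\tau(p)/2}$ for $2\le p\le p_c$. Integration by parts shows that the multiplier of $A_R$ is $CR$ times a product of two such functions. Duality gives \eqref{G1} and its $Y$ version.

By \eqref{Gker}, the bound in \eqref{G1} also holds for $G_R$ at $(s,p)=(1,\infty)$. Interpolating with $(2,2)$ and $(2,p_c)$, we obtain it for $p\ge p_c$ and $p'\le s\le s_p$, where $\frac1{s_p}=1-\frac{n+1}{(n-1)p}$. Localization gives \eqref{G2} for these $s$. The two exponents in \eqref{G2} agree at $s_p$, and H\"older's inequality on each cell gives the case $s>s_p$.

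Interpolation between $(2,2)$ and $(1,\infty)$ gives $\|G_R\|_{r'\to r}\ls R^{1-(n+1)\tau(r)}$. After localization, this handles the cells of scale $\tilde R\ge R$ in \eqref{G3}. If $Q\in\mathcal Q_{\tilde R}$ with $\tilde R<R$, the $Y$ bound gives $\|\one_QG_R\|_{2\to2}\ls(\tilde R/R)^{1/2}R$. The same interpolation then yields
\[\|\one_QG_R\|_{r'\to r}\ls(\tilde R/R)^{1/r}R^{1-(n+1)\tau(r)}.\]
Decomposing $h$ over $\mathcal Q_R$ and using \eqref{Gker} for the distant cells finishes the proof.
\end{proof}

We next turn \eqref{ids} into an equation for $v$ alone.

\begin{proposition}\label{eff}
Let $V\in L^q(M)$ with $q>n/\alpha$. There is a linear operator $\W$ such that, for exponents in $[1,\infty]$,
\begin{equation}\label{holder}
\|\W h\|_{l,s;R}\ls\|W\|_q\|h\|_{k,t;R}\qquad\text{if }\ \tfrac1s=\tfrac1t+\tfrac1q,\quad\tfrac1l\le\tfrac1k+\tfrac1q.
\end{equation}
Moreover, for each $u\in{\rm Dom}(H_V)$ we have $(P-1)v=F-\W v$ with $\|F\|_2\ls\|f\|_2$.
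\end{proposition}

\begin{proof}
Let $\Omega h(x)=\int(1+d(x,y))^{-n-\alpha}|h(y)|\,dy$. By \eqref{schur}, $\Omega$ is uniformly bounded in all the mixed norms. Also $\Omega\Omega h\ls\Omega h$, and the values of $\Omega h$ on a cell $Q\in\mathcal Q_1$ are comparable. Since $q>n/\alpha$, \eqref{Eker} gives $\|E(x,\cdot)\|_{L^{q'}(Q)}\ls(1+d(x,Q))^{-n-\alpha}$. H\"older's inequality on these cells therefore yields
\[\int|E(x,y)W(y)|\,\Omega h(y)\,dy\ls\|W\|_q\,\Omega h(x).\]
Now $\|W\|_q\to0$ by \eqref{scale}, and $|\psi(P)h|\ls\Omega h$. Summing the Neumann series gives $|(I+EW)^{-1}\psi(P)h|\ls\Omega h$. Thus
\[\W=BW(I+EW)^{-1}\psi(P)\]
satisfies $|\W h|\ls\Omega(W\Omega h)$, and \eqref{holder} follows from H\"older's inequality.

By \eqref{ids}, the equation holds with $F=B(f-W\tilde u)$, where $\tilde u=(I+EW)^{-1}Ef$. Let $\frac1t=\max(\frac12-\frac1q,0)$. By \eqref{Emap}, $\|E\|_{2\to t}\ls1$ and $\|EW\|_{t\to t}\ls\|W\|_q$. Hence $\|W\tilde u\|_{\min(2,q)}\ls\|\tilde u\|_t\ls\|f\|_2$. Since $B$ maps $L^{\min(2,q)}$ to $L^2$ uniformly, the bound on $F$ follows.
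\end{proof}

Applying \eqref{repro} to $v$, we obtain for every $R$
\begin{equation}\label{eq}
v=v_R-T_R\W v,\qquad v_R:=S_Rv+T_RF.
\end{equation}
By \eqref{G1},
\begin{equation}\label{vR}
\|v_R\|_2+R^{1/2}\|v_R\|_Y\ls\|u\|_2+R\|f\|_2.
\end{equation}

\section{Proof of Theorem \ref{main} for $p\le p_c$}

\subsection{Reduction to an estimate for $v$}
For every $2\le p\le\infty$, it suffices to prove
\begin{equation}\label{goal}
\|v\|_p\ls\la^{-n\tau(p)}\Gamma(\la)\qquad\text{whenever}\quad\|u\|_2+\la\|f\|_2\le1.
\end{equation}
Indeed, $\la^{-n\tau(p)}\Gamma(\la)\ge\la^{-1/2}$. Since ${\rm Im}(\la+i)^\alpha\approx|(\la+i)^\alpha-\la^\alpha|\approx\la^{\alpha-1}$, we have
\[\|u\|_2+\la\|f\|_2\ls\la^{1-\alpha}\|(H_V-(\la+i)^\alpha)u\|_2.\]
In the range of \eqref{quasi}, $\|Ef\|_p\ls\|f\|_2$. So Lemma \ref{ell} and \eqref{goal} give \eqref{quasi}.

If $u$ is in the range of $\chi_\la^V$, then so is $f$, and $\|f\|_2\ls\la^{-1}\|u\|_2$. Using $\|Ef\|_p\ls\|f\|_p$, we get
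\begin{equation}\label{absorb}
\|\chi_\la^V\|_{2\to p}\ls\la^{-n\tau(p)}\Gamma(\la)+\la^{-1}\|\chi_\la^V\|_{2\to p}.
\end{equation}
The last norm is finite by Lemma \ref{ell} and can be absorbed. This gives \eqref{cluster}.

For bounded $\la$, \eqref{cluster} involves only finitely many eigenfunctions. In that case \eqref{quasi} follows from the estimate at one large value of $\la$, because its right sides are equivalent norms.

\subsection{The case $\alpha\ge\frac{2n}{n+1}$}
Here $p_0\ge p_c$. Let $\mathcal R$ be the resolvent in \eqref{FS}. Since $\mathcal R\mathcal R^*=\frac\la{4i}(\mathcal R-\mathcal R^*)$, we have $\|\mathcal R\|_{2\to p_c}\ls\la^{1/2}$. By \eqref{ids},
\[v=\mathcal R\big[(P+1)B(f-W_1u-W_2u)-(2i\la^{-1}-\la^{-2})v\big].\]
As $\alpha>1$, \eqref{split} gives $\|W_2u\|_2\le C_\eta\la^{-1}$. Also $(P+1)B$ maps $L^{p_0'}$ to $L^{p_c'}$ uniformly. Hence
\[\|v\|_{p_c}\le C_\eta\la^{-1/2}+C\eta\|u\|_{p_0}.\]
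By Lemma \ref{ell}, $\|u\|_{p_0}\ls\|v\|_{p_c}+\la^{-1}$. Taking $\eta$ small gives $\|v\|_{p_c}\ls\la^{-1/2}$. The inequalities of H\"older and Bernstein now give \eqref{goal} for all $p$.

\subsection{The case $\alpha<\frac{2n}{n+1}$}
If $q=n/\alpha$, then $\kappa=0$ and \eqref{goal} is Bernstein's inequality. From now on let $q>n/\alpha$ and $V\not\equiv0$. Set $r=2q'$, so that $\tau(r)=\frac1{2q}$ and $2\le r<p_c$. Consider a scale $R_0=w^2$ such that
\begin{equation}\label{small}
\|W\|_q\le\eta w^{-\theta},
\end{equation}
where $0<\eta<1$, and put $K=T_{R_0}\W$. In estimates containing a factor $\eta$, the implicit constant is independent of $\eta$.

For $s=r'$, the exponent in \eqref{G1} is at least $\theta/4>0$. Summing over $R\le R_0$ and using $\|\W h\|_{r'}\ls\eta w^{-\theta}\|h\|_r$, we get
\begin{equation}\label{K}
\|Kh\|_2+w^{\frac{n+1}{2q}}\|Kh\|_r+w\|Kh\|_Y\ls\eta\,w^{\frac{n+1}{2q}}\|h\|_r.
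\end{equation}

\begin{proposition}\label{basic}
If \eqref{small} holds with $\eta$ small enough, and $\|u\|_2+R_0\|f\|_2\le1$, then
\[\|v\|_Y\ls w^{-1}\qquad\text{and}\qquad\|v\|_t\ls w^{-(n+1)\tau(t)},\quad2\le t\le p_c.\]
\end{proposition}

\begin{proof}
We have $v=v_{R_0}-Kv$. By \eqref{vR} and H\"older's inequality, $\|v_{R_0}\|_r\ls w^{-\frac{n+1}{2q}}$. By \eqref{K}, $\|K\|_{r\to r}\le\frac12$, so $v$ obeys the same $L^r$ bound. The $Y$ parts of \eqref{vR} and \eqref{K} then give the first assertion. H\"older's inequality gives the second.
\end{proof}

Choose $R_0\le R_1$ as large as \eqref{small} permits. Since $\|W\|_q\approx\la^{-\kappa\theta}$, for fixed $\eta$ we have $w\approx\la^{\min(\kappa,1/2)}$. Proposition \ref{basic} thus proves \eqref{goal} for $p\le p_c$, where $\nu=\nu_1$. If $\kappa\ge\frac12$ or $q=\infty$, Bernstein's inequality gives \eqref{goal} for $p>p_c$ as well.

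\section{Proof of Theorem \ref{main} for $p>p_c$}

It remains to treat $\alpha<\frac{2n}{n+1}$, $0<\kappa<\frac12$ and $q<\infty$. We keep $R_0=w^2$, with $w\approx\la^\kappa$, and assume $\|u\|_2+\la\|f\|_2\le1$. Let $\Phi_p=w^{-\nu}\log w$ if at least two of the $\nu_j$ equal $\nu$, and $\Phi_p=w^{-\nu}$ otherwise. Then \eqref{goal} follows from
\begin{equation}\label{goal2}
\|v\|_p\ls\la^{-1/2}+\Phi_p.
\end{equation}
By \eqref{eq},
\begin{equation}\label{three}
v+Kv=v_{R_1}+v_\sharp,\qquad v_\sharp:=v_{R_0}-v_{R_1}=-\sum_{R_0<R\le R_1}G_R\W v.
\end{equation}
By \eqref{vR} and Bernstein's inequality, $\|v_{R_1}\|_p\ls\la^{-1/2}$. We estimate $v_\sharp$ and $K$ in turn.

\subsection{The scales above $R_0$}

\begin{lemma}\label{long}
For $p>p_c$ we have $\|v_\sharp\|_p\ls\Phi_p$.
\end{lemma}

\begin{proof}
Let $R>R_0$ and $\omega=\max(q-n,0)/(n-1)$, so that $\omega=\frac1{2(\nu_3-1)}$. We claim that
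\begin{equation}\label{claim}
\|G_R\W v\|_p\ls w^{-x}(R/R_0)^{(x-1)\omega-\frac12},\qquad1\le x\le x_0:=\min(\nu_1,\nu_4).
\end{equation}
Since $G_R\W v=v_R-v_{R/2}$, \eqref{vR} gives
\[\|G_R\W v\|_{p_c}\ls R^{-1/2}=w^{-1}(R/R_0)^{-1/2}.\]
If $q\ge2$, define $p_1\le\infty$ by $(n+1)\tau(p_1)=\nu_4$, and let $\frac1s=\frac12+\frac1q$. Then $s\ge p_1'$, and both exponents in \eqref{G2} equal $\frac12-\frac nq$. With \eqref{holder} we obtain
\[\|G_R\W v\|_{p_1}\ls R^{\frac12-\frac nq}w^{-\theta}\|v\|_2\ls w^{-\nu_4}(R/R_0)^{(\nu_4-1)\omega-\frac12}.\]
If $q<2$, then $n=2$ and $2<q'<3$. We take $p_1=\infty$ and $s=1$, and Proposition \ref{basic} gives
\[\|G_R\W v\|_\infty\ls R^{-1/2}w^{-\theta}\|v\|_{q'}\ls w^{-3/2}(R/R_0)^{-1/2}.\]
In both cases, H\"older's inequality bounds $\|G_R\W v\|_t$, for $p_c\le t\le p_1$, by the right side of \eqref{claim} with $x=(n+1)\tau(t)$. Bernstein's inequality, for $t\le\min(p,p_1)$, proves the claim.

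If $x_0<\nu_3$, we take $x=x_0$, and the sum over $R$ is $O(w^{-x_0})$. If $x_0=\nu_3$, it is $O(w^{-x_0}\log w)$. If $x_0>\nu_3$, we use $x=x_0$ for $R/R_0\le w^{1/\omega}$ and $x=1$ for larger $R$. Both geometric series are then $O(w^{-\nu_3})$. In each case the result is $O(\Phi_p)$.
\end{proof}

\subsection{The scales below $R_0$}
For $a,\tau\ge0$ with $a+\tau\le\frac12$, define $t$ by $\frac1t=\frac12-\tau$ and set
\[\|h\|_{(a,\tau)}=w^{(n+1)\tau}\sup_R\,(R_0/R)^{\frac12-\tau-a}\|h\|_{1/a,t;R}.\]
By H\"older's inequality this is a log-convex function of $(a,\tau)$. Two special cases are
\[\|h\|_{(1/t,\tau(t))}=w^{(n+1)\tau(t)}\|h\|_t,\qquad\|h\|_{(0,\tau(t))}=w^{1+(n-1)\tau(t)}\|h\|_{\M^t}.\]
Let
\[(\tau_0,p_2)=(0,p_c)\ \text{ if }q\ge n,\qquad(\tau_0,p_2)=\Big(\frac1{2q},\frac{2n(n+1)}{(n-1)^2}\Big)\ \text{ if }q<n.\]
Then $\tau_0<\frac1{n+1}\le\tau(p_2)$. Let $\mathcal I$ be the segment from $(0,\tau_0)$ to $(\frac1{p_2},\tau(p_2))$, and let $\mathcal D$ be the convex hull of $\mathcal I$, $(0,0)$ and $(\frac12,0)$. Define
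\[\|h\|_{\mathcal D}=\sup_{(a,\tau)\in\mathcal D}\|h\|_{(a,\tau)}.\]
By log-convexity, the supremum is attained at a vertex.

The segment is chosen so that
\[\mu(a,\tau)=1-\tfrac nq-a+(n-1)\tau\]
is positive on $\mathcal I$, except that $\mu(0,0)=0$ when $q=n$. Indeed, the values of $\mu$ at the endpoints are $1-\frac nq$ and $1-\frac nq+\frac1{p_c}$ if $q\ge n$. They are $\frac\theta2$ and $\frac{n\theta}{n+1}$ if $q<n$.

\begin{lemma}\label{short}
If $p>p_c$ and $p\ge p_2$, then $\|Kh\|_p\ls\eta\,\Phi_p\|h\|_{\mathcal D}$.
\end{lemma}

\begin{proof}
Let $\|h\|_{\mathcal D}=1$, and put
\[\bar a=\max\big(\tfrac1p-\tfrac1q,0\big),\qquad\bar\tau=\frac{\nu_4-\nu_1}{n-1}.\]
Since $\tau(p)\le\frac12$, we have $\bar\tau\ge\frac1q-\tau(p)$.

Suppose that $(a,\tau)\in\mathcal D$, $a\ge\bar a$ and $\tau\ge\frac1q-\tau(p)$. Define $s$ by $\frac1s=\frac12-\tau+\frac1q$, so that $s\ge p'$. By \eqref{holder},
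\[\|\W h\|_{p,s;R}\ls\eta\,w^{-\theta-(n+1)\tau}(R/R_0)^{\frac12-\tau-a}.\]
The first exponent in \eqref{G2} is $\frac12-\frac nq+n\tau$, and the first minus the second is $\frac{n-1}2(\tau-\bar\tau)$. Therefore, for $R\le R_0$,
\begin{equation}\label{piece}
\|G_R\W h\|_p\ls\eta\begin{cases}w^{-2+\frac1q+a}(R/w)^{\mu(a,\tau)},&\tau\ge\bar\tau,\\ w^{-\nu_1}(R/R_0)^{\mu(a,\tau)+\frac{n-1}2(\bar\tau-\tau)},&\tau\le\bar\tau.\end{cases}
\end{equation}
Since $\bar a\le1/p_2$, there is a point $(\bar a,\tau^*)$ on $\mathcal I$.

\smallskip
\noindent\textbf{Case 1:} $\tau^*<\bar\tau$. Take the point of $\mathcal I$ with $\tau=\min(\bar\tau,\tau(p_2))$. It has $a\ge\bar a$ and $\mu>0$. It also has $\tau\ge\frac1q-\tau(p)$, because $\tau(p)+\tau(p_2)\ge\frac2{n+1}>\frac1q$. The second line of \eqref{piece} sums to $O(\eta w^{-\nu_1})$.

\smallskip
\noindent\textbf{Case 2:} $\tau^*\ge\bar\tau$. We use the first line of \eqref{piece}, noting that $2-\frac1q-\bar a=\nu_2$.

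For $R\le w$ take the point $(\bar a,\tau^*)$. If $\mu>0$ there, these terms sum to $O(\eta w^{-\nu_2})$. If $\mu=0$, we lose a factor $\log w$. But then $q=n$ and $\bar\tau\le\tau^*=0$, so $\nu_2=\nu_4=\nu$ and this loss is allowed.

For $w<R\le R_0$ take $(\bar a,\max(\bar\tau,0))$, which lies in $\mathcal D$. The bounds form a geometric progression, with the value $\eta w^{-\nu_2}$ at $R=w$ and $\eta w^{-\min(\nu_1,\nu_4)}$ at $R=R_0$. Their sum is controlled by the larger of these values, with a factor $\log w$ only when they coincide. It is thus $O(\eta\Phi_p)$.
\end{proof}

\subsection{End of the proof}
If $q\ge n$, Proposition \ref{basic} says that $\|v\|_{\mathcal D}\ls1$. Then \eqref{goal2} follows from \eqref{three} and Lemmas \ref{long} and \ref{short}.

Now let $q<n$. We claim that
\begin{equation}\label{contr}
\|Kh\|_{p_c}\ls\eta\|h\|_{p_c},\qquad\|Kh\|_{\mathcal D}\ls\eta\|h\|_{\mathcal D},\qquad\|v_\sharp\|_{\mathcal D}\ls1.
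\end{equation}
For the first bound let $\frac1s=\frac1{p_c}+\frac1q$. Then $p_c'\le s\le2$, so $\|G_R\|_{s\to p_c}\ls R^{\theta/2}$ by \eqref{G1}. It remains to use \eqref{holder} and \eqref{small} and to sum over $R\le R_0$.

For the other two bounds we check the vertices of $\mathcal D$. At $(0,0)$ and $(\frac12,0)$ they follow from \eqref{K} and \eqref{vR}, since $w^{\frac{n+1}{2q}}\|h\|_r\le\|h\|_{\mathcal D}$.

At $p=p_2$ we have
\[\nu_1=\tfrac32-\tfrac1{2n}<\min\big(\tfrac32,\tfrac{2n}{n+1}\big)<\nu_2<\nu_4<\nu_3.\]
Thus $\Phi_{p_2}=w^{-(n+1)\tau(p_2)}$, and Lemmas \ref{long} and \ref{short} handle the vertex $(\frac1{p_2},\tau(p_2))$.

For the last vertex $(0,\tau(r))$, we get from \eqref{G3} and \eqref{holder} that
\[\|G_R\W h\|_{\M^r}\ls\eta(R/R_0)^{\theta/2}\min\big(\|h\|_{\M^r},\ R^{-1/r}\|h\|_r\big).\]
Summing over $R\le R_0$ gives $\|Kh\|_{\M^r}\ls\eta\|h\|_{\M^r}$. Since $q<n$, we have $\frac\theta2<\frac1r$. So we may also sum over $R>R_0$, and we obtain
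\[\|v_\sharp\|_{\M^r}\ls R_0^{-1/r}\|v\|_r\ls w^{-1-(n-1)\tau(r)}.\]
This proves \eqref{contr}.

Fix $\eta$ so small that $K$ has norm at most $\frac12$ for both norms in \eqref{contr}. By \eqref{three},
\[v=v'+v'',\qquad v'=(I+K)^{-1}v_{R_1},\quad v''=(I+K)^{-1}v_\sharp.\]
Both parts have $P$-spectrum in $[\frac14,4]$. Hence $\|v'\|_p\ls\|v'\|_{p_c}\ls\la^{-1/2}$. Also $\|v''\|_{\mathcal D}\ls1$, which gives $\|v''\|_p\ls w^{-\nu_1}$ for $p\le p_2$. For $p>p_2$ we write $v''=v_\sharp-Kv''$ and apply the two lemmas again. This proves \eqref{goal2}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}

\subsection{Construction of quasimodes}
All our examples belong to one family. Each is a standing wave on a tube of length $R$ and width $b$, which feeds $J$ focal points through lenses of strength $\delta$.

\begin{proposition}\label{ex}
Fix $0<\eps<\frac14$ and a nonempty open set $\mathcal O\subset M$. Let $\la$ be large, let $J$ be an integer, and suppose that
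\[\la^{2\eps}\le b\le R\le\min(b^2,\la^{1-2\eps}),\qquad1\le J\le R/b,\qquad0\le\delta\le\la^{-2\eps}/b.\]
Then there are real $u,W\in C_0^\infty(\mathcal O)$ with
\begin{gather}
\|(P^\alpha+W-1)u\|_2\le\la^{-2},\qquad\|u\|_2\ls(Rb^{n-1})^{1/2},\label{ex1}\\
\|W\|_s\ls\la^{(n+1)\eps}\big(R^{-1}(Rb^{n-1})^{1/s}+\delta(Jb^n)^{1/s}\big),\qquad1\le s\le\infty.\label{ex2}
\end{gather}
If $\delta=0$, then $|u|\gs1$ on a set of measure $\approx Rb^{n-1}$. If $\delta b^{\frac{n+1}2}$ exceeds a large constant, then $|u|\gs\delta b^{\frac{n+1}2}$ on a set of measure $\approx J$.
\end{proposition}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(\la^{-N})$ for every $N$. Let $\Lambda=\lfloor\la^\eps\rfloor$.

\smallskip
\noindent\textbf{Step 1: the tube.}
Take Fermi coordinates $x=(x_1,x')$ about a piece of hypersurface in $\mathcal O$, so that $g_{1j}\equiv\delta_{1j}$ and $g_{ij}(0)=\delta_{ij}$. Let $y=\la x$. The phase $x_1$ solves the eikonal equation. The transport equations
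\[(2\partial_1+\Delta_gx_1)a_j=i\Delta_ga_{j-1},\qquad a_{-1}=0,\]
can be solved near $0$ with $a_0=(\det g)^{-1/4}>0$. Let $a\sim\sum\la^{-j}a_j$ and $U={\rm Im}(e^{i\la x_1}a)$. On a fixed neighborhood of $x=0$, $(P^2-1)U$ is negligible and
\[U=a_0\sin y_1+O(\la^{-1}),\qquad\partial_{y_1}U=O(1),\qquad\partial_{y'}U=O(\la^{-1}).\]

Put $X=(y_1/R,y'/b)$. On $\{|X|\le2\Lambda\}$ we have $|x|\le2\la^{-\eps}$, so the metric in $y$ is Euclidean there up to $o(1)$. Let $A(X)$ be smooth and positive, equal to $1$ for $|X|\le20$ and to $|X|^{-k}$ for $|X|\ge40$. Here $k$ is fixed with $k\eps>n+2$. Since $b^2\ge R$ and $g^{1j}=0$ for $j>1$, Leibniz's rule gives, up to a negligible error,
\begin{equation}\label{tube}
\big|(P^2-1)\big(\rho(|X|/\Lambda)AU\big)\big|\ls R^{-1}A\,\one_{\{20\le|X|\le\Lambda\}}.
\end{equation}

\noindent\textbf{Step 2: the foci.}
For $0\le j<J$ let $z_j$ be the point $y=(10jb,0)$, and let $d_j=d(\cdot,z_j)$. The balls $\{d_j\le3b\}$ are disjoint and lie in $\{|X|\le14\}$. Set $Z_j={\rm Im}\,T_b(\cdot,z_j)$. By \eqref{wave}, $|Z_j|\ls(1+d_j)^{-\frac{n-1}2}$, and $Z_j$ is negligible for $d_j\ge2b$. By \eqref{repro},
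\[(P^2-1)Z_j=-{\rm Im}\,[(P+1)S_b](\cdot,z_j).\]
So \eqref{wave} also gives, up to a negligible error,
\begin{equation}\label{foci}
|(P^2-1)Z_j|\ls b^{-\frac{n+1}2}\one_{\{b/4\le d_j\le2b\}}.
\end{equation}
The multiplier defining $Z_j$ is $\frac b2\psi(\xi)\hat\rho(b(\xi-1))$, whose total variation is $O(b)=o(\la)$. By \eqref{weyl}, $Z_j(z_j)=\pi nc_n+o(1)$. Since $Z_j$ and $P^2Z_j$ are bounded, interior elliptic estimates bound $\nabla_yZ_j$. Hence $Z_j\gs1$ on a ball of fixed radius about $z_j$.

Define
\[u_0=\rho(|X|/\Lambda)AU+\delta b^{\frac{n+1}2}\sum_jZ_j,\qquad F_0=(P^2-1)u_0,\qquad F_1=\tfrac\alpha2\beta(P)F_0.\]

\noindent\textbf{Step 3: moving the error off the nodal set.}
We would like to divide the error by the wave, so we first make the error vanish near the zeros of $\sin y_1$. Fix a real, smooth, $\pi$-periodic function $\Psi_0$ of mean zero which equals $1$ near $0$. Fix a real cutoff $\zeta(x)$ supported in the coordinate patch and equal to $1$ near $x=0$. Put $\Psi=\zeta\,\Psi_0(\Lambda y_1)$. The functions
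\[m_1(\xi)=\frac\alpha2\,\frac{\beta(\xi)}{\xi^\alpha-1}-\frac1{\xi^2-1},\qquad m_2(\xi)=\frac{1-\rho(\xi/4)}{\xi^\alpha-1}\]
extend to smooth even symbols of order $-\alpha$, since the poles of $m_1$ at $\xi=1$ cancel. Set
\[u_1=u_0+m_1(P)F_0-m_2(P)(\Psi F_1).\]
This function is real, and a direct computation gives
\begin{equation}\label{u1}
(P^\alpha-1)u_1=(1-\Psi)F_1+\rho(P/4)(\Psi F_1).
\end{equation}

The last term is negligible in $L^2$. To see this, pair it with $h\in L^2$ and integrate by parts $N$ times in $y_1$. Each step gains a factor $\Lambda^{-1}$, because $\Psi_0$ has periodic antiderivatives of all orders. By elliptic regularity, the $y$-derivatives of $F_1$ and $\rho(P/4)h$ have $L^2$ norms $O(\|F_0\|_2)$ and $O(\|h\|_2)$. The pairing is thus $O(\Lambda^{-N}\|F_0\|_2\|h\|_2)$.

By \eqref{pdo}, the kernels of $\beta(P)$, $m_1(P)$ and $m_2(P)$ have bounded $L^1$ norms in each variable, and are negligible for $d\ge b/100$. The values of $A$ on a ball of radius $b$ are comparable. So \eqref{tube} and \eqref{foci} imply, up to a negligible error,
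\begin{equation}\label{D}
|F_1|+|u_1-u_0|\ls R^{-1}A\,\one_{\{19\le|X|\le2\Lambda\}}+\delta\sum_j\one_{\{b/5\le d_j\le3b\}}.
\end{equation}

\noindent\textbf{Step 4: the potential.}
Let
\[\Sigma=\{|X|\le\Lambda/4,\ \min_jd_j\ge b/5\},\qquad\Sigma'=\{|X|<\Lambda/2,\ \min_jd_j>b/10\}.\]
Since $R^{-1}$ and $\delta b$ are at most $\la^{-2\eps}$, the bounds above give
\[u_1=A\big(a_0\sin y_1+O(\la^{-2\eps})\big)\quad\text{on }\Sigma'.\]
On $\Sigma'\cap\operatorname{supp}(1-\Psi)$ we have $|\sin y_1|\gs\Lambda^{-1}$, and hence $|u_1|\gs A/\Lambda$. Choose $\zeta_1\in C_0^\infty(\Sigma')$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on $\Sigma$. Define
\[W=-\zeta_1(1-\Psi)F_1/u_1,\]
extended by zero off the support of $\zeta_1(1-\Psi)$. Then $W$ is real and smooth. By \eqref{D},
\[|W|\ls\Lambda\Big(R^{-1}\one_{\{|X|\le\Lambda\}}+\delta\sum_j\one_{\{d_j\le3b\}}\Big),\]
which gives \eqref{ex2}.

By \eqref{u1}, $(P^\alpha+W-1)u_1$ equals $(1-\zeta_1)(1-\Psi)F_1$ up to a negligible error in $L^2$. Off $\Sigma$, \eqref{D} gives $|F_1|\ls\Lambda^{-k}$. The resulting $L^2$ norm is $O(\la^{n/2-k\eps})=o(\la^{-2})$.

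Finally let $u=\zeta u_1$. The difference $u-u_1$ is negligible in $L^2$ and polynomially bounded in $H^2$. By interpolation it is negligible in $H^\alpha$. This proves the first half of \eqref{ex1}. Since $\|Z_j\|_2^2\ls b$, we also have
\[\|u\|_2^2\ls Rb^{n-1}+J\delta^2b^{n+2}\ls Rb^{n-1}.\]
If $\delta=0$, then $u=a_0\sin y_1+O(\la^{-1})$ for $|X|\le1$. In general $u=\delta b^{\frac{n+1}2}Z_j+O(1)$ near $z_j$. These give the two lower bounds.
\end{proof}

\subsection{Choice of the parameters}
If $\sigma(p)\ge n\tau(p)-\kappa\nu_*$, we take $V=0$. Indeed, $\limsup\la^{-\sigma(p)}\|\chi^0_\la\|_{L^2(M)\to L^p(M)}>0$ on every manifold \cite[Section 5.1]{fio}.

Otherwise $\kappa\nu_*<\frac12\min(\nu_1,1)$. As $\nu_*\ge\min(\nu_1,1)$, both $\kappa$ and $\kappa\nu_*$ are less than $\frac12$. Fix $\kappa'>\kappa$ with the same two properties, and let $w=\la^{\kappa'}$. We choose the parameters as follows.
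\begin{enumerate}
\item If $\nu_*=\nu_1$, take $b=w$, $R=w^2$, $J=1$ and $\delta=0$.
\item If $\nu_*=\nu_2<\nu_1$, take $b=w$, $R=w^2$ and $\delta=w^{-2}(w/J)^{1/q}$. Here $J=1$ if $p\ge q$, and $J=\lfloor w\rfloor$ if $p<q$. Then $J^{1/p}\delta\approx w^{-\nu_2}$ and $\delta b^{\frac{n+1}2}\gs w^{\nu_1-\nu_2}$.
\item In the remaining case $\nu_*=\nu_3$. Take $b=R=w^{2\nu_3}$, $J=1$ and $\delta=\la^{-2\eps}/R$.
\end{enumerate}
For small $\eps$, Proposition \ref{ex} applies, and $\delta b^{\frac{n+1}2}\to\infty$ in the last two cases. In all three cases we obtain $\|W\|_q\ls\la^{(n+1)\eps}w^{-\theta}$, together with a set $\mathcal S$ such that
\begin{equation}\label{conc}
\|u\|_{L^2(\mathcal S)}\gs1,\qquad|\mathcal S|^{-\tau(p)}\|u\|_{L^2(\mathcal S)}\gs\la^{-2\eps-\kappa'\nu_*}\|u\|_2.
\end{equation}

Let $V_\la=\la^\alpha W$. By \eqref{scale},
\[\|V_\la\|_{L^q(M)}\ls\la^{(n+1)\eps-(\kappa'-\kappa)\theta},\]
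and the exponent is negative for small $\eps$. If $q=n/\alpha$, \eqref{ex2} gives a negative exponent for some slightly larger $q$ too. So in every case H\"older's inequality shows that
\[\|V_\la\|_{\mathcal K}:=\sup_x\int_Md_g(x,y)^{\alpha-n}|V_\la(y)|\,d{\rm vol}_g(y)\longrightarrow0.\]

Now let $V\in L^q(M)$ be any real potential equal to $V_\la$ on $\mathcal O$. Then $Vu=V_\la u$, so $u\in{\rm Dom}(H_V)$. By \eqref{ex1} and the spectral theorem, $\|u-\chi^V_{\la-1/2}u\|_2\ls\la^{-1}$. H\"older's inequality on $\mathcal S$, with \eqref{conc} and \eqref{scale}, gives for large $\la$
\begin{equation}\label{low}
\|\chi^V_{\la-1/2}\|_{L^2(M)\to L^p(M)}\ge\la^{n\tau(p)-\kappa'\nu_*-3\eps}.
\end{equation}
How large $\la$ must be does not depend on the values of $V$ outside $\mathcal O$.

Take disjoint balls $\mathcal O_i$ converging to a point, numbers $\kappa_i'\downarrow\kappa$, and admissible $\eps_i\downarrow0$. Choose $\la_i\to\infty$ so that \eqref{low} applies and the potential $V_i\in C_0^\infty(\mathcal O_i)$ just constructed satisfies $\|V_i\|_{L^q(M)}+\|V_i\|_{\mathcal K}\le2^{-i}$. Then $V=\sum V_i$ belongs to $L^q(M)$. It belongs to $\mathcal K_\alpha(M)$ because it is a limit of bounded functions in the norm $\|\cdot\|_{\mathcal K}$. Since \eqref{low} holds at every $\la_i$, Theorem \ref{sharp} follows. \qed

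\section{Application to Strichartz estimates}

The following estimate was proved in \cite[Section 7]{HSZ} for $\alpha>\frac{2n}{n+1}$ and $V\in L^{n/\alpha}(M)\cap\mathcal K_\alpha(M)$. It involves wider spectral windows than $\chi_\la^V$. For this reason it holds with the same exponent in many cases where \eqref{sogge} fails.

\begin{theorem}
Let $0<\alpha<2$ and $V\in L^q(M)$, where $q\ge\max(\frac n\alpha,\frac{2n}\alpha-\frac{n+1}2)$. Assume $H_V\ge0$, and put $Q_V=\sqrt{H_V}$ and $s_0=\frac1\alpha+\frac1{p_c}(\frac2\alpha-1)$. Then the solution of $(\partial_t^2+H_V)u=0$ with Cauchy data $(f_0,f_1)$ satisfies
\[\|u\|_{L^{p_c}([0,1]\times M)}\ls\|(1+Q_V)^{s_0}f_0\|_{L^2(M)}+\|(1+Q_V)^{s_0-1}f_1\|_{L^2(M)}.\]
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{wide}
\|\one_{[k,k+1)}(Q_V)\|_{L^2(M)\to L^{p_c}(M)}\ls(1+k)^{s_0-\tau(p_c)}.
\end{equation}
By Lemma \ref{ell} we may assume that $k$ is large. With $\la=k^{2/\alpha}$, \eqref{wide} says that the rescaled norm is $O(k^{-1/2})$.

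If $\alpha\ge\frac{2n}{n+1}$, this follows from Theorem \ref{main} and Cauchy--Schwarz, since the window is covered by $O(\la/k)$ unit clusters.

If $\alpha<\frac{2n}{n+1}$, the hypothesis on $q$ gives $\kappa\ge\alpha/4$. So \eqref{small} holds for some $R_0\approx k$. For $u$ in the range of the projection, $\|f\|_2\ls k^{-1}\|u\|_2$, and Proposition \ref{basic} gives $\|v\|_{p_c}\ls k^{-1/2}\|u\|_2$. Lemma \ref{ell} and absorption as in \eqref{absorb} then yield \eqref{wide}.

The rest is the argument of Burq--Lebeau--Planchon \cite{BLP}, also used in \cite{HSZ}. Take a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[0,1]$ and $\hat\varphi$ compactly supported. By Sobolev embedding in $t$, Plancherel's theorem, Minkowski's inequality and \eqref{wide},
\[\|\varphi(t)e^{\pm itQ_V}h\|_{L^{p_c}(\mathbb R\times M)}^2\ls\int_{\mathbb R}|\xi|^{2\tau(p_c)}\|\hat\varphi(\xi\mp Q_V)h\|^2_{L^{p_c}(M)}d\xi\ls\|(1+Q_V)^{s_0}h\|_{L^2(M)}^2.\]
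The kernel of $Q_V$ is a finite-dimensional subspace of $L^{p_c}(M)$. The theorem now follows from the formula $u=\cos(tQ_V)f_0+Q_V^{-1}\sin(tQ_V)f_1$.
\end{proof}

\end{document}
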